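\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}{Problem}

\title{Flipping Combinatorial Pseudo-triangulations with Small Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the flip diameter of labeled combinatorial pointed
pseudo-triangulations with faces of size at most four and a fixed outer triangle.
Aichholzer, Hackl, Orden, Pilz, Saumell and Vogtenhuber \cite{ahopsv} placed it between
$\Omega(n\log n)$ and $O(n^2)$. We show that it is $\Theta(n\log n)$. The upper bound also
improves the quadratic bound for the unlabeled case. The proof rests on a decomposition into
three rooted trees and three strips of triangles. Each of our flips either moves a triangle
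from one strip to another or redirects the outgoing tree edge of one vertex.
\end{abstract}

\section{Introduction and preliminaries}

This paper is about reconfiguring combinatorial pointed pseudo-triangulations whose faces are
triangles and quadrilaterals. If the outer face is a triangle, exactly one inner face is a
triangle, and every flip uses one of its edges. The problem thus resembles a sliding-block
puzzle. Before anything can be changed, the triangle has to be brought there, and moving it
alters the graph along the way.

Paying separately for a trip to each vertex leads to a quadratic bound. We show that a bounded
number of passes of the triangle simplifies a constant fraction of the vertices at once, and
that later passes can preserve this work.

\subsection{Combinatorial 4-PPTs}

Fix $n\ge4$ labeled vertices. Three of them, $s,t,w$, are {\bf outer}, and the remaining
$N=n-3$ are {\bf interior}. A {\bf 4-PPT} is a connected simple plane graph $G$ on these
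vertices, with outer face $stw$ in a fixed orientation, whose angles are tagged reflex or convex
so that:
\begin{enumerate}
\item the three angles of the outer face are reflex;
\item every vertex has exactly one reflex angle;
\item every inner face has size three or four, and has exactly three convex angles.
\end{enumerate}
We consider plane graphs up to isotopy. Every face is bounded by a cycle, since a facial walk
$uvuv'$ would force $G$ to be a path.

An inner face of size four is a {\bf dart}. It has one reflex angle, so darts correspond
bijectively to interior vertices. Splitting each dart in two gives a triangulation, which has
$2N+1$ inner faces. Hence $G$ has exactly one triangular inner face, which we call the
{\bf hole}.

\subsection{Flips}

A {\bf flip} deletes an inner edge of the hole and inserts another edge into the merged face, so
that the result is again a 4-PPT. Flips are reversible. The {\bf flip graph} has the 4-PPTs as
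its nodes and the flips as its edges. Forgetting the labels gives the {\bf unlabeled} flip graph.

\paragraph{The flip distance problem.}
We ask for the diameter of the flip graph as a function of $n$. All constants in our asymptotic
bounds are absolute.

\section{Historical background}

Wagner \cite{wagner} proved that flips connect the combinatorial triangulations on $n$ vertices,
by an argument that uses $O(n^2)$ flips. The diameter is in fact linear in the unlabeled case
\cite{stt,komuro}. Sleator, Tarjan and Thurston \cite{stt} showed that it is $\Theta(n\log n)$
in the labeled case.

Pointed pseudo-triangulations of point sets are minimally rigid \cite{streinu}, and any two on
the same points are $O(n\log n)$ flips apart \cite{bereg}. Those flips may create large faces.
Kettner et al.\ \cite{kettner} showed that every point set in general position has a pointed
pseudo-triangulation with inner faces of size at most four. The combinatorial version, in which
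tags replace geometry, was developed in \cite{haas,osss}.

The closest earlier work is that of Aichholzer et al.\ \cite{ahopsv}, who introduced the flip
graph studied here. They proved that it is connected with diameter $O(n^2)$, both with and
without labels. They also proved the one external result that we use.

\begin{theorem}[{\bf Lower bound} \cite{ahopsv}]\label{thm.lower}
The flip graph of labeled 4-PPTs on $n$ vertices with a fixed outer triangle has diameter
$\Omega(n\log n)$.
\end{theorem}

To our knowledge, neither of their bounds has been improved since. Two of our tools also come
from \cite{ahopsv}: splitting each dart at its reflex vertex, and a canonical form in which all
interior vertices have the same two neighbors. Our scheme of alternately removing leaves and
shortening paths is modeled on the tree contraction of Miller and Reif \cite{mr}. The last stage
is a radix sort.

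\section{Shifts and relinks}\label{sec.moves}

Let $G$ be a 4-PPT. In the dart of each interior vertex $v$, draw the {\bf diagonal} from $v$ to
the opposite vertex $p(v)$, the {\bf parent} of $v$. The two other vertices of the dart are the
{\bf wings} of $v$. Call the resulting triangulation $\Delta$. Every inner triangle of $\Delta$
other than the hole contains exactly one diagonal.

Conversely, take a simple triangulation and assign to each interior vertex an incident edge, with
distinct vertices receiving distinct edges and no triangle containing two of them. Deleting
these edges leaves a 4-PPT.

We use two kinds of {\bf moves}. Let $abc$ be the hole, and suppose that $ab$ is an inner edge.
The triangle of $\Delta$ across $ab$ contains a diagonal. Name the vertices so that this
diagonal is $aa'$, and let $aa'd$ be the other triangle on it.

\medskip
{\bf Shift across $ab$:} If $a'c$ is not an edge of $G$, replace $ab$ by $a'c$. Otherwise the
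shift is {\bf blocked}. All parents stay the same. The dart on $aa'$ exchanges its wing $b$ for
$c$, and the hole becomes $a'bc$.

\medskip
{\bf Relink $a$ to $b$:} If $a'=p(a)$, make $b$ the parent of $a$. In $G$, this replaces $ab$ by
$aa'$, while $\Delta$ stays the same. The wings of $a$ become $c$ and $a'$, and the hole becomes
$aa'd$.

\medskip
We check in Section~\ref{sec.legs} that both moves are flips. Each move changes the dart of
exactly one vertex, its {\bf owner}.

An interior vertex of the hole is {\bf loose} if it has degree three in $\Delta$. A loose vertex
has no children, and its wings are the two other vertices of the hole. It can be relinked to
either wing, and it is loose again afterwards.

An interior vertex is {\bf straight} if it has exactly one child and degree two in $G$.

For an ordering $\pi=(v_1,\dots,v_N)$ of the interior vertices, the {\bf stack} $\Sigma(\pi)$ is
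the 4-PPT in which $p(v_1)=s$, $p(v_{i+1})=v_i$, and every $v_i$ has wings $t$ and $w$. Its hole
is $v_Ntw$.

\section{Our results}

Our first result describes the structure on which the moves act.

\begin{theorem}[{\bf Three trees and three legs}]\label{thm.legs}
The diagonals of a 4-PPT form three disjoint trees, rooted at $s$, $t$ and $w$, that cover all
the vertices. The hole has one vertex in each tree. The other inner triangles of $\Delta$ form
three possibly empty strips, called {\bf legs}, one for each pair of trees. The leg of a pair
runs between its two trees, from the hole to the outer edge that joins their roots.
\end{theorem}

We use this structure to reach a stack, and then to reorder the stack.

\begin{theorem}[{\bf Reaching a stack}]\label{thm.stack}
Every 4-PPT can be turned into a stack by $O(n\log n)$ flips.
\end{theorem}

\begin{theorem}[{\bf Sorting a stack}]\label{thm.sort}
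Any two stacks are $O(n\log n)$ flips apart.
\end{theorem}

Theorems \ref{thm.lower}, \ref{thm.stack} and \ref{thm.sort} together close the gap left in
\cite{ahopsv}.

\begin{theorem}[{\bf Main Theorem: The flip diameter}]\label{thm.main}
The flip graph of labeled 4-PPTs on $n$ vertices with a fixed outer triangle has diameter
$\Theta(n\log n)$.
\end{theorem}

\begin{corollary}[{\bf The unlabeled case}]
The unlabeled flip graph has diameter $O(n\log n)$.
\end{corollary}

\section{The decomposition into trees and legs}\label{sec.legs}

In this section we prove Theorem~\ref{thm.legs} and describe how the moves act on the legs.

\begin{proof}[Proof of Theorem~\ref{thm.legs}]
Suppose that $L\ge2$ diagonals form a cycle with $i$ vertices strictly inside it. By Euler's
formula, the cycle encloses $2i+L-2$ triangles. Each diagonal of the cycle lies in one of these
triangles, and the diagonal of each enclosed vertex lies in two. No triangle has two diagonals,
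so $2i+L\le 2i+L-2$, which is absurd. The diagonals therefore form a forest. Exactly the
interior vertices have parents, so the forest consists of three trees rooted at $s,t,w$.

Cut the outer triangle open along the trees. The result is a polygon whose boundary alternates
between the three outer edges and the three {\bf tours} around the trees. The inner edges of $G$
are chords that triangulate this polygon. Every triangle except the hole has exactly one side on
a tour, and the hole has none.

Consider the part of the polygon cut off by a side of the hole that is a chord. Each triangle in
it is bounded by at most two chords, so the part is a strip. Its last triangle has two sides on
the boundary of the polygon, so one of them is an outer edge. Every other triangle of the strip
has two chords and a side on a tour. Thus the strip contains exactly one outer edge. A side of
the hole that is not a chord is itself an outer edge.

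It follows that the three corners of the hole divide the boundary into three arcs, each
containing one outer edge. The corners therefore lie on different tours, and each strip runs
between two tours as claimed.
\end{proof}

In particular, every edge of $G$ joins two different trees. So no diagonal is parallel to an edge
of $G$, and $\Delta$ is simple. Both moves produce a simple triangulation with at most one
diagonal in each triangle, and both replace one edge of the hole. Hence they are flips.

From now on $A,B,C$ denote the three trees in any order, and $a,b,c$ denote their current
vertices on the hole. We read the leg $AB$ from the hole outwards. Each of its triangles is a
{\bf step} along the tour of $A$ or of $B$. A step is {\bf up} if it goes from a vertex to its
parent, and {\bf down} otherwise. The leg is thus a shuffle of a walk from $a$ to the root of $A$
and a walk from $b$ to the root of $B$.

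The edges of $G$ between $A$ and $B$ are $ab$ and, after each step, the edge between the current
vertices of the two walks. The walks of $A$ in the legs $AB$ and $AC$ together make up its tour.

\begin{lemma}[{\bf Moves on legs}]\label{lem.rules}
The following hold in every 4-PPT.
\begin{enumerate}
\item[{\bf (L1)}] No leg has a down step followed immediately by its reverse.
\item[{\bf (L2)}] A shift of a step of $A$ removes it from the front of $AB$ and puts its reverse
at the front of $AC$. A down step is never blocked.
\item[{\bf (L3)}] The vertex $a$ is loose if and only if both $AB$ and $AC$ begin with the up
step from $a$. In that case, relinking $a$ to $c$ deletes these two steps, and puts the up step
from $a$ to $c$ at the front of both $AC$ and $BC$.
\end{enumerate}
\end{lemma}

\begin{proof}
If {\bf (L1)} failed, the edges of $G$ just before and just after the two steps would be
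parallel. If $AB$ begins with a down step from $a$ to $a'$, then all the visits of the tour to
$a'$ lie in $AB$, so $a'$ has no neighbor in $C$. This gives the last claim of {\bf (L2)}. The
remaining statements are the definitions of the moves, read on the legs.
\end{proof}

\section{Skeletons}

In this section we show that straight vertices can be set aside, at a cost proportional to their
number.

A straight vertex $v$ has degree four in $\Delta$. The four triangles around it are those of its
own dart and of its child's dart, and these darts have the same wings. In particular, $v$ is not
on the hole and is not a wing of any vertex. To {\bf suppress} $v$, delete it and give its parent
to its child. The result is a 4-PPT in which all other straight vertices are still straight.

Let $S$ be a 4-PPT in which each interior vertex $v$ carries a list $L(v)=(u_1,\dots,u_k,v)$,
where $k\ge0$ and the $u_i$ are new vertices. The {\bf expansion} of $S$ replaces the diagonal of
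$v$ by the path $p(v),u_1,\dots,u_k,v$, and joins each $u_i$ to both wings of $v$. We call $S$ a
{\bf skeleton} of its expansion. If $v$ is straight in $S$ with child $v'$, then suppressing $v$
and putting $L(v)$ in front of $L(v')$ leaves the expansion unchanged.

\begin{lemma}[{\bf Simulating a move}]\label{lem.sim}
A move on a skeleton, with owner $v$, can be carried out on the expansion by $O(|L(v)|)$ moves.
The result is the expansion of the new skeleton, with the same lists.
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{sec.moves}, with $L(v)=(u_1,\dots,u_k,v)$. For $k=0$ the same
move applies to the expansion, so let $k\ge1$. In the expansion, the neighbors of each $u_i$ in
$G$ are $b$ and $d$.

{\em A shift.} Since $a'c$ is not an edge, $d\ne c$. Shift the $k+1$ steps from $a$ to $a'$ in
turn. They join the $u_i$, and then $a'$, to $c$, so none is blocked.

{\em A relink of $a$ to $b$, with $d\ne c$.} Shift the $k$ up steps from $a$ to $u_1$. None is
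blocked, and the hole becomes $u_1bc$. Relink $u_1$ to $b$, which makes the hole $u_1a'd$. Now
shift the $k$ down steps from $u_1$ to $a$ whose triangles contain $d$. All vertices of $L(a)$
then have wings $c$ and $a'$, and the hole is $aa'd$, as required.

{\em A relink of $a$ to $b$, with $d=c$.} Here $a$ is loose. Put $u=u_k$, and pass to the
skeleton that also contains $u$, with lists $L(u)=(u_1,\dots,u_k)$ and $L(a)=(a)$. In it,
$p(u)=a'$ and $p(a)=u$, and both vertices have wings $b,c$. Make the following six moves.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
{\bf Move} & {\bf Owner} & {\bf Its parent} & {\bf Its wings} & {\bf Hole}\\
\hline\hline
relink $a$ to $c$ & $a$ & $c$ & $b,u$ & $aub$\\
relink $u$ to $b$ & $u$ & $b$ & $a,a'$ & $ua'c$\\
shift across $uc$ & $a$ & $c$ & $b,a'$ & $ua'a$\\
relink $a$ to $a'$ & $a$ & $a'$ & $u,c$ & $acb$\\
shift across $ab$ & $u$ & $b$ & $c,a'$ & $auc$\\
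relink $a$ to $u$ & $a$ & $u$ & $c,a'$ & $aa'c$\\
\hline
\end{tabular}
\end{center}
Both shifts are of down steps. The moves owned by $a$ cost one flip each, and the two moves owned
by $u$ fall under the earlier cases. The last state is the required one.
\end{proof}

Call a sequence of moves {\bf cheap} if each vertex owns $O(1)$ of them. The lists of a skeleton
have total length $N$, so a cheap sequence on a skeleton costs $O(n)$ flips on the expansion.

\section{Sweeps}

In this section we prove Theorem~\ref{thm.stack}. We would like to empty a leg by shifting all of
its steps, so we first deal with blocked shifts.

\begin{lemma}[{\bf A blocked shift yields a loose vertex}]\label{lem.block}
Suppose that $AB$ begins with a blocked step of $A$. Then, by shifting an initial sequence of
down steps of $AC$, we reach a 4-PPT with a loose vertex in $A$ or in $C$. If $c$ has no
children, or if $AC$ has no steps of $C$, then $a$ is already loose.
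\end{lemma}

\begin{proof}
By {\bf (L2)}, the blocked step goes up from $a$ to $a'=p(a)$. Let $Z$ be the initial segment of
$AC$ that ends at the edge $a'c$. The steps of $A$ in $Z$ lead from $a$ to $a'$, so they include
an up step. The steps of $C$ in $Z$ are a piece of the tour between two visits to $c$. They stay
in the subtree of $c$, so the first of them, if there is one, is down.

Shift steps of $AC$ until this leg begins with an up step, say from $y$. This happens within
$Z$. The shifted steps of $A$ go to $AB$, and those of $C$ go to $BC$. If some step in the tree
of $y$ has been shifted, then the last one went down to $y$. Its reverse is at the front of the
other leg of that tree, so $y$ is loose by {\bf (L3)}. Otherwise $y=a$, the leg $AB$ is
unchanged, and again $y$ is loose.

Under either of the additional hypotheses, $Z$ has no steps of $C$. By {\bf (L1)} it then begins
with an up step, so $a$ is loose.
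\end{proof}

\begin{algorithm}[{\bf Sweeping the leg $AB$}]\label{alg.sweep}
{\rm While $AB$ is not empty, do the following.
\begin{itemize}
\item If its first step is not blocked, shift it.
\item Otherwise an {\bf event} occurs. Apply Lemma~\ref{lem.block}, with $A$ and $B$ exchanged if
necessary, to obtain a loose vertex $y$. If $y\notin C$, relink $y$ to the current vertex $c$.
We then say that $y$ is {\bf raked}.
\end{itemize}}
\end{algorithm}

After an event, $c$ has no children, and it does not change until the next event. So every event
after the first consists of a single relink, which shortens $AB$ by {\bf (L3)}. Hence the sweep
terminates. Each step is shifted at most once before the first event, once during it and once
after it, and each vertex is raked at most once. A sweep is therefore cheap.

The vertices raked in one sweep form a descending path in $C$, which we call its {\bf batch}.

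The next two lemmas show that a sweep with few events is productive, and that such sweeps occur.

\begin{lemma}[{\bf Few events make many straight vertices}]\label{lem.quiet}
Suppose that $AC$ is empty when a sweep of $AB$ begins, and that the sweep has $e$ events.
When it ends, all but at most $3e$ interior vertices of $A$ are straight.
\end{lemma}

\begin{proof}
Steps of $C$ enter $AC$ only during events. At the first event $AC$ has no steps of $C$, so
Lemma~\ref{lem.block} shifts nothing out of it. The steps of $C$ added in one event are
consecutive, and later moves do not separate them. So at the end they form at most $e$ runs.

At that point $AB$ is empty, and the whole tour of $A$ lies in $AC$. Each run occurs during one
visit of this tour to a vertex. A visit without a run accounts for exactly one edge of $G$.

By {\bf (L1)}, each childless interior vertex of $A$ has a run, so there are at most $e$ such
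vertices. Consequently at most $e$ vertices have two or more children. A vertex with one child
is visited twice, so it is straight unless it has a run. This excludes at most $e$ more.
\end{proof}

\begin{lemma}[{\bf Counting events}]\label{lem.events}
Any $K$ consecutive sweeps of a 4-PPT with $m$ interior vertices have at most $m+K^2$ events in
total.
\end{lemma}

\begin{proof}
We first claim that a raked vertex was childless when its sweep began. Suppose that a child $y$
of $x\in A$ is raked from under $x$ and linked to $c$. Afterwards $x$ is adjacent in $G$ to both
$y$ and $c$, which lie in $C$. For the rest of the sweep, the only edges that are removed either
join $A$ to $B$ or are incident to the vertex being raked. So $x$ keeps two neighbors in $C$ and
cannot become loose. The same holds in $B$, and the claim follows.

Within a batch, each vertex remains the parent of the next until the latter is raked again. The
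members of a batch that have not been raked again therefore form an initial segment of it, and
only the last of them can be childless. So the $j$th sweep rakes at most $j-1$ vertices that
have been raked before.

At most $m$ rakes involve a vertex for the first time, and each sweep has at most one event
without a rake. The total is at most $m+K(K-1)/2+K\le m+K^2$.
\end{proof}

Now sweep the three legs repeatedly in cyclic order. Each sweep after the first begins with the
previous leg empty. Lemma~\ref{lem.quiet} applies to it, with $A$ the tree shared by the two
legs. In three consecutive sweeps, each tree plays the role of $A$ once.

\begin{lemma}[{\bf Shrinking a large skeleton}]\label{lem.large}
Let $m_0=4\cdot91^2$. In a 4-PPT with $m\ge m_0$ interior vertices, there is a cheap sequence of
moves after which at least $m/6$ vertices are straight.
\end{lemma}

\begin{proof}
Consider $91$ sweeps in cyclic order, and divide the last $90$ into $30$ consecutive triples. By
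Lemma~\ref{lem.events}, some triple has at most $(m+91^2)/30\le m/24$ events.

When this triple begins, some tree has at least $m/3$ interior vertices. Stop after the sweep of
the triple in which that tree plays the role of $A$. The tree has lost at most $m/24$ vertices.
By Lemma~\ref{lem.quiet}, at least $m/3-m/24-3m/24=m/6$ of its vertices are straight.
\end{proof}

\begin{lemma}[{\bf Shrinking a small skeleton}]\label{lem.small}
In a 4-PPT with at least two interior vertices, there is a cheap sequence of moves after which
some vertex is straight.
\end{lemma}

\begin{proof}
Some event occurs within four sweeps in cyclic order. Otherwise the trees would not change, and
by Lemma~\ref{lem.quiet} every interior vertex would have a child. At the first event we obtain a
loose vertex $x$.

Deleting $x$ leaves a 4-PPT whose hole $abc$ is formed by the three neighbors of $x$ in $\Delta$.
It still has an interior vertex, so it has a nonempty leg. Say that $AB$ begins with a step from
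$a$ to $a'$. Make these moves in the original 4-PPT.
\begin{enumerate}
\item Relink $x$ to $c$, unless $c$ is already its parent. The hole is $abx$.
\item Shift across $ab$. The new edge is $a'x$, so the shift is not blocked. The hole is $a'bx$.
\item Relink $x$ to $b$. The hole is $axc$, and the triangle across $ax$ is $aa'x$.
\end{enumerate}
The neighbors of $x$ in $\Delta$ are now $a,a',b,c$. If $a'=p(a)$, relink $a$ to $x$. Then $x$
has parent $b$, one child $a$ and degree two in $G$, so it is straight.

Otherwise the step from $a$ to $a'$ is down, and we shift across $ax$. Now $x$ is loose, with
neighbors $a',b,c$. After deleting $x$, the leg $AC$ begins with the up step from $a'$. Repeat
the construction with this leg, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.stack}]
Start with the given 4-PPT as its own skeleton. While the skeleton has at least $m_0$ interior
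vertices, apply Lemma~\ref{lem.large} and suppress the straight vertices. This happens
$O(\log n)$ times. Then use Lemma~\ref{lem.small} in the same way, fewer than $m_0$ times, until
one interior vertex remains. That vertex is loose, and we relink it to $s$ if necessary. The
expansion is now a stack.

By Lemma~\ref{lem.sim}, each of these $O(\log n)$ rounds costs $O(n)$ flips.
\end{proof}

\section{Sorting a stack}

In this section we prove Theorem~\ref{thm.sort}, using two operations of linear cost.

\begin{lemma}[{\bf Rotating a stack}]\label{lem.rotate}
If $\pi'$ is a cyclic rotation of $\pi$, then $\Sigma(\pi)$ and $\Sigma(\pi')$ are $O(n)$ flips
apart.
\end{lemma}

\begin{proof}
View $\Sigma(\pi)$ as the expansion of the stack $\Sigma(u,v)$, where $\pi=L(u)L(v)$ and
$\pi'=L(v)L(u)$. On this skeleton, relink $v$ to $t$, relink $u$ to $w$, shift across $ut$, and
relink $u$ to $v$. The successive holes are $vuw$, $ust$, $usv$ and $usw$.

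Now $p(v)=t$ and $p(u)=v$, and both vertices have wings $s,w$. Suppress $v$, and relink $u$ to
$s$. By Lemma~\ref{lem.sim} these moves cost $O(n)$ flips, and they end at $\Sigma(\pi')$.
\end{proof}

\begin{lemma}[{\bf Reshuffling a stack}]\label{lem.shuffle}
Let $\pi$ and $\pi'$ end with the same two vertices $z,h$, in this order. Color each of the other
interior vertices red or blue. If $\pi$ and $\pi'$ induce the same order on each color, then
$\Sigma(\pi)$ and $\Sigma(\pi')$ are $O(n)$ flips apart.
\end{lemma}

\begin{proof}
We may assume that some vertex is red, since otherwise $\pi=\pi'$. Write
$\pi=(v_1,\dots,v_N)$. We move $\Sigma(\pi)$, in $O(n)$ flips, to a 4-PPT that depends only on
$z$, $h$ and the two induced orders. The red vertices will form a path below $w$, and the blue
ones a path below $s$.

{\em Preparation.} Relink $h$ to $t$, so that its wings are $z,w$ and the hole is $zhw$. Shift the
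up steps from $z$ to $v_1$ whose triangles contain $w$. Each joins $h$ to a new vertex, so none
is blocked. We have now reached the case $i=1$ of the following invariant. In it, $a$ is the last
blue vertex before $v_i$, or $s$ if there is none, and $c$ is the last red vertex before $v_i$,
or $w$ if there is none.
\begin{quote}
The hole is $v_ihc$. The vertex $v_i$ has parent $a$ and wings $t,c$. For $i<j\le N-1$, the
vertex $v_j$ has parent $v_{j-1}$ and wings $t,h$.
\end{quote}

{\em Separation.} Let $i\le N-2$. If $v_i$ is blue, shift the down step across $v_ih$. This
establishes the invariant for $i+1$, and $v_i$ keeps its parent $a$ and its wings $t,c$. If $v_i$
is red, make three moves.
\begin{enumerate}
\item Relink $v_i$ to $c$. Its wings become $h,a$, and the hole is $v_iat$.
\item Shift the down step across $v_it$. The wings of $v_{i+1}$ become $h,a$, and the hole is
$v_{i+1}at$.
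\item Relink $v_{i+1}$ to $a$. Its wings become $t,v_i$, and the hole is $v_{i+1}hv_i$.
\end{enumerate}
Again the invariant holds for $i+1$.

{\em Erasing the shuffle.} When $i=N-1$, the hole is $zhc$. The vertex $c$ is red, so it is not
adjacent to $t$. We can therefore shift across $zh$, which gives $h$ the wings $w,c$ and makes $z$
loose. Relink $z$ to $t$. Its wings become $a,c$, and the hole is $zac$.

The trees of $s$ and $w$ are now paths ending at $a$ and $c$. The leg between them has one up
step for each of their edges. Shift all these steps. Each shift joins $z$ to a new vertex, so
none is blocked.

In the result, the blue vertices form a path below $s$ in their induced order, and each has wings
$t,z$. The red vertices form a path below $w$ in their induced order, and each has wings $h,z$.
Both $h$ and $z$ have parent $t$. The wings of $h$ are $w$ and the last red vertex, and the wings
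of $z$ are the lower ends of the two paths. The hole is $szw$. This lists all the inner triangles
and all the parents, so it determines the 4-PPT. The same 4-PPT is reached from $\Sigma(\pi')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sort}]
We can put the first $N-2$ vertices of a stack into any order with $O(n\log n)$ flips. Number
them by their positions in the desired order. For each binary digit, starting with the least
significant, move the vertices with digit $0$ in front of those with digit $1$, preserving the
order within each class. Each pass is one application of Lemma~\ref{lem.shuffle}.

Now let $N\ge5$, and let $x,y$ be the last two vertices of the target stack. Some two cyclically
consecutive positions contain neither $x$ nor $y$. Rotate these positions to the end, using
Lemma~\ref{lem.rotate}. Reorder the first $N-2$ vertices so that the stack begins with $x,y$,
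and rotate $x,y$ to the end. Finally, reorder the first $N-2$ vertices to match the target.

For $N\le4$ we only need the stacks to be connected by flips. We can exchange the last two
vertices by applying Lemma~\ref{lem.rotate} inside the triangle formed by $t$, $w$ and
$p(v_{N-1})$. This exchange and the rotations generate all orderings.
\end{proof}

\section{Conclusions and open problems}

We showed that labeled 4-PPTs have flip diameter $\Theta(n\log n)$, the same order as labeled
triangulations, although every flip must use the single triangular inner face. We did not try to
optimize the constants. The result is purely combinatorial: our moves need not be realizable on a
prescribed point set.

The unlabeled diameter is not determined by our argument. Sorting is unnecessary there, but each
round in the proof of Theorem~\ref{thm.stack} still pays for all the suppressed vertices. It
would suffice to move a constant fraction of the vertices, with $O(n)$ flips, outside a triangle
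that encloses all the others.

\begin{problem}
Decide whether the unlabeled flip graph of 4-PPTs has linear diameter.
\end{problem}

With a larger outer face there are several triangular inner faces, and the three legs give way to
a branching system of strips.

\begin{problem}
Extend Theorem~\ref{thm.main} to an outer face of arbitrary size, with a bound that is uniform in
that size.
\end{problem}

\begin{thebibliography}{99}

\bibitem{ahopsv}
O.~Aichholzer, T.~Hackl, D.~Orden, A.~Pilz, M.~Saumell and B.~Vogtenhuber.
Flips in combinatorial pointed pseudo-triangulations with face degree at most four.
{\em International Journal of Computational Geometry and Applications} 24 (2014).

\bibitem{bereg}
S.~Bereg. Transforming pseudo-triangulations.
{\em Information Processing Letters} 90 (2004).

\bibitem{haas}
R.~Haas, D.~Orden, G.~Rote, F.~Santos, B.~Servatius, H.~Servatius, D.~Souvaine, I.~Streinu and
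W.~Whiteley. Planar minimally rigid graphs and pseudo-triangulations.
{\em Computational Geometry} 31 (2005).

\bibitem{kettner}
L.~Kettner, D.~Kirkpatrick, A.~Mantler, J.~Snoeyink, B.~Speckmann and F.~Takeuchi.
Tight degree bounds for pseudo-triangulations of points.
{\em Computational Geometry} 25 (2003).

\bibitem{komuro}
H.~Komuro. The diagonal flips of triangulations on the sphere.
{\em Yokohama Mathematical Journal} 44 (1997).

\bibitem{mr}
G.~L. Miller and J.~H. Reif. Parallel tree contraction and its application.
In {\em Proc.\ 26th Symposium on Foundations of Computer Science} (1985).

\bibitem{osss}
D.~Orden, F.~Santos, B.~Servatius and H.~Servatius. Combinatorial pseudo-triangulations.
{\em Discrete Mathematics} 307 (2007).

\bibitem{stt}
D.~D. Sleator, R.~E. Tarjan and W.~P. Thurston. Short encodings of evolving structures.
{\em SIAM Journal on Discrete Mathematics} 5 (1992).

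\bibitem{streinu}
I.~Streinu. Pseudo-triangulations, rigidity and motion planning.
{\em Discrete and Computational Geometry} 34 (2005).

\bibitem{wagner}
K.~Wagner. Bemerkungen zum Vierfarbenproblem.
{\em Jahresbericht der Deutschen Mathematiker-Vereinigung} 46 (1936).

\end{thebibliography}

\end{document}
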